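\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{Exact Effective Viscosity from Shock Structure and Time Correlation for the Noisy Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Sakaguchi observed numerically, for the Kuramoto-Sivashinsky and noisy Burgers equations, that a time-averaged shock and the time correlation of the fluctuations give similar effective viscosities. We establish this relation exactly for the noisy Burgers equation. We find the time-averaged shock in closed form for every amplitude and system size. We prove that its tail and the time-integrated correlation decay at the same rate, so the two viscosities defined by these rates are equal on every lengthscale. Their common value is explicit, and beyond a critical length it follows the Kardar-Parisi-Zhang square-root law without corrections. We also evaluate exactly an effective viscosity for a finite size system.

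\section{Introduction}
Long waves in the chaotic state of the Kuramoto-Sivashinsky (KS) equation
\begin{equation}\label{ks}
u_t=-u_{xx}-u_{xxxx}+uu_x
\end{equation}
relax, although the linear terms amplify them. Yakhot \cite{yakhot} conjectured that they obey the noisy Burgers equation
\begin{equation}\label{nb}
u_t=\nu u_{xx}+uu_x+\xi_x,\qquad
\langle\xi(x,t)\xi(x',t')\rangle=2D\,\delta(x-x')\delta(t-t'),
\end{equation}
with $\nu>0$. The height $h$, defined by $u=h_x$, then obeys the Kardar-Parisi-Zhang (KPZ) equation. Its dynamic exponent $3/2$ corresponds to an effective viscosity growing as the square root of the lengthscale.

Sakaguchi \cite{sak} measured the effective viscosity of both equations in two ways. He fitted a time-averaged shock by $U\tanh\kappa x$ and put $\nu_\kappa=U/(2\kappa)$. He also compared the time correlation with that of a linear Langevin equation. The two estimates roughly agreed and increased with the lengthscale. His systems were too small to show the KPZ law, and his projection operator calculation for a finite system gave values that were much too large.

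KPZ scaling in the KS equation has since been supported by simulations and renormalization group calculations \cite{uso,roy,gwc}. For Eq.~(\ref{nb}), the exponent $3/2$ has been proved \cite{bqs}, and the stationary height distribution has an exact formula \cite{is,bcfv}. The stationary measures with fixed boundary values are also known \cite{ck,bld,bkww,dgr,bc}. The closest work on the shock is that of Derrida, Lebowitz and Speer \cite{dls}. They found the mean shock profile of the asymmetric exclusion process, and showed that its decay length changes form at a critical asymmetry. To our knowledge, these works do not identify the viscosity of a shock with that of the time correlation.

In this paper, we prove such an identity for Eq.~(\ref{nb}). In Section 2 we calculate the time average of a shock pinned at $x=0$. In a long system it is
\begin{equation}\label{intro1}
\bar u(x)=U\,\E\tanh\frac{Ux+\sqrt{Dx/(2\nu)}\,N}{2\nu},\qquad x\ge0,
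\end{equation}
where $N$ is a standard normal variable. We define $2\kappa$ as the exponential decay rate of $U-\bar u(x)$. In Section 3 we show that the time-integrated correlation in a uniform flow $U$ on the whole line decays upstream at the same rate. Both measurements therefore give
\begin{equation}\label{main}
\nu_\kappa=\begin{cases}\nu\,(1+\kappa_c/\kappa),&\kappa\ge\kappa_c,\\[2pt]
2\nu\,(\kappa_c/\kappa)^{1/2},&\kappa\le\kappa_c,\end{cases}
\qquad \kappa_c=\frac{D}{8\nu^3}.
\end{equation}
In Section 4 we treat finite size systems, and relate the overall width of the shock to a time correlation. All the proofs concern Eq.~(\ref{nb}). Their application to Eq.~(\ref{ks}) depends on Yakhot's conjecture, which we do not prove.

\section{Exact shock structure in the time-averaged pattern}
We measure $u$ in units of $U_0=D/(2\nu^2)$, $x$ in units of $\ell_0=4\nu^3/D$, and $t$ in units of $\ell_0/U_0$. Then $\nu=D=1/2$, and the amplitude becomes $\theta=U/U_0>0$. Solutions are defined by the Cole-Hopf transformation: $Z=e^h$ obeys the It\^o equation $Z_t=\frac12Z_{xx}+Z\xi$. As usual, the boundary values $u(0)=a$ and $u(L)=b$ mean that $Z_x=(a-\frac12)Z$ at $0$ and $Z_x=(b+\frac12)Z$ at $L$.

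The stationary state on $[0,L]$ is unique and attracts all initial conditions \cite{parekh}, so time averages are stationary expectations. Its form was found in \cite{ck,bld,bkww}, and proved for all $a,b,L$ in Theorem 1.1 of \cite{dgr}. Let $W$ and $\zeta$ be independent Brownian motions with variance $x/2$. Then $h(x)-h(0)$ is distributed as $W(x)+\zeta(x)$, with the law of $\zeta$ reweighted in proportion to
\begin{equation}\label{weight}
w=e^{2b\zeta(L)}\Big(\int_0^Le^{-2\zeta(y)}dy\Big)^{b-a}.
\end{equation}

A noisy shock wanders unless it is held in place. In \cite{sak} the constraint $\int u\,dx=0$ was used. We impose it by making $u$ odd about the centre of the shock. That is, we take the centre as the origin and study the right half, with $a=0$ and $b=\theta$. Without noise, and for $L=\infty$, the profile is $\theta\tanh\theta x$.

Let $\beta_x$ be a Brownian motion with variance $x/2$. We show that the time-averaged pattern is
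\begin{equation}\label{mL}
m_L(x)=\theta\,\frac{\E\big[\tanh\beta_x\,\coth\beta_L\,|\sinh\beta_L|^{2\theta}\big]}{\E\,|\sinh\beta_L|^{2\theta}}
\end{equation}
for every $\theta>0$ and $L>0$. The weight is now $w=V^\theta$, where $V=\int_0^Le^{2\zeta(L)-2\zeta(y)}dy$. We use the construction by which Alili, Dufresne and Yor proved Bougerol's identity \cite{ady}. Take another independent Brownian motion $\omega$ with variance $x/2$, and define $\beta$ by
\[
\sinh\beta_x=e^{\zeta(x)}\int_0^xe^{-\zeta(y)}d\omega(y).
\]
It\^o's formula gives $d\beta=\tanh\beta\,d\zeta+d\omega/\cosh\beta$. Thus $\beta$ is indeed a Brownian motion with variance $x/2$, and its covariation with $\zeta$ is $\frac12\tanh\beta\,dx$. Given $\zeta$, the variable $\sinh\beta_L$ is centred Gaussian with variance $V/2$. Hence, for $f(\beta)=|\sinh\beta|^{2\theta}$, the conditional mean of $f(\beta_L)$ is a constant times $V^\theta$, and we may replace $w$ by $f(\beta_L)$. The derivative $f'=2\theta f\coth$ is locally integrable, so
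\[
f(\beta_L)=\E f(\beta_L)+\int_0^L\E[f'(\beta_L)\mid\beta_y]\,d\beta_y .
\]
It follows that
\[
\E[\zeta(x)f(\beta_L)]=\frac12\int_0^x\E[\tanh\beta_y\,f'(\beta_L)]\,dy .
\]
Differentiation in $x$ proves Eq.~(\ref{mL}).

To take $L\to\infty$, we restrict both expectations to $\beta_L>0$ by symmetry. There $f(\beta_L)=4^{-\theta}e^{2\theta\beta_L}(1-e^{-2\beta_L})^{2\theta}$. The factor $e^{2\theta\beta_L}$ gives $\beta$ a drift $\theta$. With this drift, ${\bf 1}_{\beta_L>0}(1-e^{-2\beta_L})^{2\theta}$ tends to 1 in $L^1$. So does its product with $\coth\beta_L$, since the singularity at zero is integrable. Therefore
\begin{equation}\label{m}
m(x)=\lim_{L\to\infty}m_L(x)=\theta\,\E\tanh(\theta x+\beta_x),
\end{equation}
which is Eq.~(\ref{intro1}). For $\theta\to\infty$ with $\theta x$ fixed, $m/\theta$ tends to $\tanh\theta x$. For $\theta\to0$ with $\theta^2x$ fixed, it tends to ${\rm erf}(\theta\sqrt x)$. A weak shock is thus not of the tanh form.

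We next find the tail. From now on, $Y_x$ denotes a Brownian motion with mean $2\theta x$ and variance $2x$, and
\begin{equation}\label{q}
\alpha=\min(\theta,1),\qquad
q=q(\theta)=\alpha(2\theta-\alpha)=\begin{cases}\theta^2,&\theta\le1,\\ 2\theta-1,&\theta\ge1.\end{cases}
\end{equation}
We have $\E e^{-\alpha Y_x}=e^{-qx}$, and the weight $e^{-\alpha Y_x}$ changes the drift of $Y$ on $[0,x]$ to $2(\theta-\alpha)$. Equation (\ref{m}) gives
\begin{equation}\label{fermi}
1-\frac{m(x)}\theta=2\,\E\frac1{e^{Y_x}+1}
=e^{-\theta^2x}\,\E\frac{\cosh((2\theta-1)\beta_x)}{\cosh\beta_x}.
\end{equation}
For $\theta<1$, the last ratio is an integrable function of $\beta_x$, with integral $\pi/\sin\pi\theta$. For $\theta>1$, we use the change of drift in the middle expression. As $x\to\infty$, we obtain
\begin{equation}\label{tail}
e^{qx}\Big(1-\frac{m(x)}\theta\Big)\sim
\begin{cases}\sqrt{\pi/x}\,/\sin\pi\theta,&\theta<1,\\ 1,&\theta=1,\\ 2,&\theta>1.\end{cases}
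\end{equation}
In the original units, $2\kappa=q/\ell_0$ and $\nu_\kappa=U/(2\kappa)=2\nu\theta/q$. Eliminating $\theta$ gives Eq.~(\ref{main}). The change at $\theta=1$ is the continuum counterpart of the transition in \cite{dls}.

The rate $q$ is not caused by our way of pinning the shock. Take $a=-\theta$ and $b=\theta$ with no constraint, and consider
\[
K(x)=\lim_{L\to\infty}\int_0^{L-x}\langle u_x(z)\,u_x(z+x)\rangle\,dz,\qquad x>0 .
\]
This time average is insensitive to the position of the shock. For a tanh profile it decays at the rate $2\kappa$. Two Gaussian integrations by parts in Eq.~(\ref{weight}) show that the integrand is
\[
2\theta(2\theta-1)\frac{\E[w\rho(z)\rho(z+x)]}{\int_0^L\E[w\rho(y)]\,dy},\qquad
\rho(z)=\frac{e^{-2\zeta(z)}}{\int_0^Le^{-2\zeta(y)}dy}.
\]
When $\zeta$ is measured from its value at $z$, the weight contains the factor $e^{2\theta(\zeta(L)-2\zeta(z))}$. This has mean $e^{\theta^2L}$ for every $z$, and gives $\zeta$ an outward drift $\theta$ on both sides of $z$. Put $I(x)=\int_0^xe^{-Y_y}dy$. By Dufresne's identity \cite{duf}, $1/I(\infty)$ is a gamma variable with shape $2\theta$, so $I(\infty)$ has all moments of order below $2\theta$. Dominated convergence now gives
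\[
K(x)=2\theta(2\theta-1)\,\frac{\E[(I_1+I(\infty))^{2\theta-2}e^{-Y_x}]}{\E[(I_1+I(\infty))^{2\theta-1}]},
\]
where $I_1$ is an independent copy of $I(\infty)$.

Write $I(\infty)=I(x)+e^{-Y_x}I_2$, where $I_2$ is another copy, independent of $I_1$ and of $Y$ on $[0,x]$. After the change of drift, the numerator is $e^{-qx}$ times the mean of $R=(I_1+I(\infty))^{2\theta-2}e^{-(1-\alpha)Y_x}$. Here and below, $c$ and $C$ are positive constants that may depend on $\theta$.

For $\theta\le1$ we have $R\le(I_1I_2)^{\theta-1}$. Also $R\ge cx^{2\theta-2}$ when $I_1,I_2\le1$, $Y_x\le0$ and $Y\ge-1$ on $[0,x]$. This event has probability at least $cx^{-3/2}$ for $x\ge1$. For $\theta>1$ we have
\[
I_1^{2\theta-2}\le R\le(I_1+x+I_2)^{2\theta-2}\max_{y\le x}e^{-(2\theta-2)Y_y}.
\]
The exponential is a martingale under the new drift. Summing over unit intervals bounds the mean of its maximum by $C(1+x)$. Thus $|K(x)|$ equals $e^{-qx}$ up to powers of $x$, except at $\theta=1/2$, where its prefactor vanishes.

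\section{Time correlation in a uniform flow}
We now consider the whole line, with no boundary and no shock. White noise of unit strength and arbitrary mean is stationary \cite{bg}. At zero mean, the correlation $S(x,t)=\langle u(x,t)u(0,0)\rangle$ is a symmetric probability distribution in $x$ \cite{bqs}. At mean $\theta$, fluctuations travel to the left and their covariance is $S(x+\theta t,t)$. We measure the part that spreads against the flow by
\begin{equation}\label{G}
G(x)=\int_0^\infty dt\int_x^\infty S(y+\theta t,t)\,dy,\qquad x>0 .
\end{equation}
If the Fourier modes relaxed as $e^{-\nu'k^2t}$, as in the linear Langevin equation, we would have $G(x)=\nu'\theta^{-2}e^{-\theta x/\nu'}$. The decay rate of $G$ therefore defines an effective viscosity. We prove that, for every $\theta>0$ and all large $x$,
\begin{equation}\label{Gbound}
c\,x^{-7/2}e^{-q(\theta)x}\le G(x)\le C\,x\,e^{-q(\theta)x}.
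\end{equation}
This viscosity is then $\theta/q(\theta)$, exactly the value found from the shock.

The proof uses the directed polymer \cite{akq}. Let ${\cal K}(x,t|y,s)$ be the Green function of the equation for $Z$. Take $\log Z(\cdot,0)$ to be a two-sided Brownian motion of unit variance rate and drift $\theta$. For given noise and initial data, let $Q_{x,t}$ be the law of the Markov path $(X_r)_{0\le r\le t}$ that starts at $x$ and has transition density
\[
{\cal K}(y,t-r\,|\,y',t-r')\,Z(y',t-r')/Z(y,t-r)
\]
from $(y,r)$ to $(y',r')$. We use the following known properties.
\begin{itemize}
\item[(i)] The paths are continuous, and $Q_{x,t}$ is stochastically increasing in $x$ \cite{ajrs}.
\item[(ii)] After averaging over the noise and initial data, the law of $\eta_r=X_r-x-\theta r$ does not depend on $x$, $\theta$ or the horizon $t$. This follows from translation invariance, Galilean invariance and stationarity.
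\item[(iii)] The averaged law of $\eta_r$ is $S(\cdot,r)$ \cite{mt,gk}.
\end{itemize}
Write $\Prob$ for averaged probabilities. Then $G(x)=\int_0^\infty\Prob(x+\theta r+\eta_r<0)\,dr$. We also introduce the crossing probability
\[
H_\theta(x)=\Prob(x+\theta r+\eta_r<0\mbox{ for some }r\ge0).
\]
The link with fixed boundary conditions is the exact identity
\begin{equation}\label{escape}
\lim_{t\to\infty}\E\big[-\log Q_{x,t}(\min X\ge0)\big]=\Phi_\theta(x):=\int_x^\infty\E\Big[\frac{Y_y}{e^{Y_y}-1}\Big]\frac{dy}y,\qquad x>0 .
\end{equation}
We derive it first and then deduce Eq.~(\ref{Gbound}).

Let $B_1$ and $B_2$ be independent Brownian motions with unit variance rate and drifts $\theta$ and $-\theta$. Put $Y=B_1-B_2$ and $A(x)=\int_0^xe^{Y_y}dy$. For $a>-\theta$, let $\gamma_a$ be a gamma variable with shape $a+\theta$, independent of $B_1,B_2$ and chosen to increase with $a$. Barraquand and Corwin \cite{bc} proved that $e^{B_2}(1+\gamma_aA)$ is stationary, up to normalization, on the half-line with $u(0)=a$. They also showed that for $a=\theta$ its logarithm is a Brownian motion with drift $\theta$. We may therefore realize our initial data on $x\ge0$ as $Z(x,0)=e^{B_2(x)}(1+\gamma_\theta A(x))$. Define
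\[
F=\frac{\gamma_\theta A}{1+\gamma_\theta A},\qquad
\hat Z(x,t)=Z(x,t)\,Q_{x,t}\big[F(X_t);\ \min X\ge0\big],\qquad
\Delta_t=\log\frac{Z(\cdot,t)}{\hat Z(\cdot,t)} .
\]
The function $F$ increases from 0 to 1. By (i), $\Delta_t(x)$ is nonnegative and nonincreasing in $x$. By (ii), it tends to zero as $x\to\infty$ at fixed $t$.

The function $\hat Z$ solves the half-line equation with $\hat Z(0,t)=0$ and initial data $\gamma_\theta e^{B_2}A$. To see this, first impose $X_r\ge0$ only at the times $jt/2^n$. The Wiener chaos kernels of the resulting partition function are Brownian transition densities with the same constraint. As $n\to\infty$ they decrease to the Dirichlet kernels. Given the initial data, the chaos series converges in $L^2$ by dominated convergence.

The same argument applies to the half-line solutions with boundary value $a$ and initial data $e^{B_2}(1/\gamma_a+A)$. As $a\to\infty$ their heat kernels decrease to the Dirichlet kernel, so these solutions converge to $\hat Z/\gamma_\theta$. Their ratios at two points $x,y>0$ have laws independent of $t$, which converge to a law on $(0,\infty)$. Hence $\hat Z(x,t)$ and $\hat Z(y,t)$ can only vanish together. Since $\Delta_t(y)\to0$ as $y\to\infty$, neither vanishes. We conclude that the law of $\hat Z(y,t)/\hat Z(x,t)$ does not depend on $t$.

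The joint law of $Z$ and $\hat Z$ is not needed. The mean increment of $\Delta_t$ involves only their separate laws, and is therefore the same as at $t=0$:
\begin{equation}\label{incr}
\E[\Delta_t(x)-\Delta_t(y)]=\E\log\frac{A(y)}{A(x)}-2\theta(y-x).
\end{equation}
To evaluate it we use the known formula \cite{chy}
\begin{equation}\label{cyc}
\E\Big[\frac1{A(x)}\,\Big|\,Y_x\Big]=\frac{Y_x}{x\,(e^{Y_x}-1)},
\end{equation}
whose proof is short. Extend $Y$ from $[0,x]$ by $Y_{s+x}=Y_s+Y_x$, and put $A_s=\int_s^{s+x}e^{Y_y}dy$. Given $Y_x$, the law of $e^{Y_s}/A_s$ is independent of $s$. Also $dA_s/ds=(e^{Y_x}-1)e^{Y_s}$ and $A_x=e^{Y_x}A_0$. Integrating $e^{Y_s}/A_s$ over $[0,x]$ gives Eq.~(\ref{cyc}).

It follows that
\[
\frac d{dx}\E\log A(x)=\E\frac{e^{Y_x}}{A(x)}=2\theta+\frac1x\,\E\frac{Y_x}{e^{Y_x}-1}.
\]
Letting $y\to\infty$ in Eq.~(\ref{incr}), by monotone convergence, we obtain
\begin{equation}\label{mean}
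\E\Delta_t(x)=\Phi_\theta(x)\qquad\mbox{for all }t\ge0,\ x>0 .
\end{equation}
Since $Q_{x,t}(\min X<0)\le1-e^{-\Delta_t(x)}\le\Delta_t(x)$, this gives $H_\theta\le\Phi_\theta$.

Equations (\ref{fermi}) and (\ref{escape}) contain the same Gaussian variable, and
\[
\frac1{e^Y+1}\le\frac Y{e^Y-1}\le(1+|Y|)e^{-\alpha Y}.
\]
By the change of drift, the last expression at $Y=Y_y$ has mean at most $(1+2\theta y+\sqrt{2y})e^{-qy}$. Together with Eq.~(\ref{tail}), this yields
\begin{align}
H_\theta(x)\le\Phi_\theta(x)&\le\frac{2\theta+1+2/x}{q(\theta)}\,e^{-q(\theta)x}&&(\theta>0,\ x>0),\label{up}\\
\Phi_\theta(x)&\ge c\,x^{-3/2}e^{-qx}&&(x\ge1).\label{low}
\end{align}

We also need a tail bound for $\Delta_t$. Fix $x_0>0$, and let $x\ge x_0$ and $\lambda\ge1$. By Eqs.~(\ref{mean}) and (\ref{up}), $\Prob(\Delta_t(x+\lambda)>1)\le Ce^{-q\lambda}$. Moreover,
\[
\Delta_t(x)-\Delta_t(x+\lambda)=\Big[\log\frac{\hat Z(x+\lambda,t)}{\hat Z(x,t)}-\theta\lambda\Big]-\Big[\log\frac{Z(x+\lambda,t)}{Z(x,t)}-\theta\lambda\Big].
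\]
Each bracket has the same law as at $t=0$. The second is centred Gaussian with variance $\lambda$. Using $A(x)\ge\int_{x-x_0}^xe^{Y_y}dy$, we bound the first at $t=0$ by
\[
B_2(x+\lambda)-B_2(x)+\theta\lambda+\Omega+2\theta x_0+\log(1+\lambda/x_0),
\]
where $\Omega$ is the oscillation of $Y_y-2\theta y$ on $[x-x_0,x+\lambda]$. Gaussian tail bounds now give
\begin{equation}\label{exp}
\Prob(\Delta_t(x)>\lambda)\le Ce^{-c\lambda},
\end{equation}
uniformly in $t$ and $x\ge x_0$.

Finally, put $\epsilon_t=Q_{x,t}(\min X\ge0)-e^{-\Delta_t(x)}\ge0$. For any $y>0$ and large $t$,
\[
\E\epsilon_t\le\E[1-F(y)]+\Prob(X_t<y)\le\E[1-F(y)]+H_{\theta/2}(x-y+\theta t/2).
\]
Thus $\E\epsilon_t\to0$. The difference between $\Delta_t(x)$ and $-\log Q_{x,t}(\min X\ge0)$ lies between 0 and $\min(\Delta_t,\epsilon_te^{\Delta_t})$. By Eq.~(\ref{exp}) it tends to zero in mean. This proves Eq.~(\ref{escape}).

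We turn to the upper bound in Eq.~(\ref{Gbound}). For $0<\delta<\theta$, the definitions give
\[
G(x)\le\int_0^\infty H_{\theta-\delta}(x+\delta r)\,dr .
\]
Take $\delta=1/x$, and use Eq.~(\ref{up}) and $q(\theta-\delta)\ge q(\theta)-2\delta$. The result is $G(x)\le Cxe^{-qx}$.

For the lower bound, we start from $\Delta\le(1+\Delta)(1-e^{-\Delta})$. Splitting $\E\Delta_t(x)$ at a level $\Lambda$, using Eq.~(\ref{exp}), and letting $t\to\infty$, we find
\begin{equation}\label{PhiH}
\Phi_\theta(x)\le(1+\Lambda)H_\theta(x)+Ce^{-c\Lambda},\qquad x\ge1 .
\end{equation}
It remains to bound $H_\theta$ by $G$. Let $x>1$, $T\ge1$ and $0<s\le\delta\le1/2$, and put $r_j=s+j\delta$ for $j\ge0$. If the path goes below zero, one of three events occurs.

The first is that it is below zero at some time after $T$. This has probability at most $H_{\theta/2}(\theta T/2)\le Ce^{-cT}$.

The second is that it is at or above 1 at time 0 or at some $r_j\le T$, and goes below zero within the next time $\delta$. By the Markov property and (i), the probability for each starting time is largest for a path starting at 1. By (ii) and Eq.~(\ref{up}), its average is then at most
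\[
\Prob\big(\min_{r\le\delta}\eta_r<-1\big)\le H_{1/(2\delta)}(1/2)\le Ce^{-1/(2\delta)}.
\]

The third is that $X_{r_j}<1$ for some $j$. The sum of these probabilities, averaged over $s$, is $G(x-1)/\delta$. Adding the three bounds gives
\begin{equation}\label{HG}
H_\theta(x)\le\frac{G(x-1)}\delta+C\Big(2+\frac T\delta\Big)e^{-1/(2\delta)}+Ce^{-cT}.
\end{equation}
Choose $\Lambda=T=1/\delta=Mx$ with a large constant $M$. Equations (\ref{PhiH}) and (\ref{HG}) then give
\[
\Phi_\theta(x)\le Cx^2G(x-1)+Ce^{-(q+1)x}.
\]
With Eq.~(\ref{low}), this completes the proof of Eq.~(\ref{Gbound}).

\section{Evaluation of the effective viscosity in a finite size system}
A decay rate at large distances has no meaning in a finite system, so here we use the flux through a boundary. Take $a=b=-\theta$ with $\theta\ge0$. By Eq.~(\ref{weight}), the stationary state is white noise with mean $-\theta$, and the flow enters at $x=0$. The amount of $u$ that has left through this end by time $t$ is $J_t=h(0,t)-h(0,0)$. Consider the time-integrated correlation between the field and this flux,
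\[
C_{\theta,L}(x)=\lim_{t\to\infty}\langle(u(x,0)+\theta)\,J_t\rangle .
\]
By Gaussian integration by parts in the initial data, the correlation at time $t$ is
\[
\E\,\frac{\int_x^L{\cal K}(0,t|y,0)Z(y,0)\,dy}{\int_0^L{\cal K}(0,t|y,0)Z(y,0)\,dy},
\]
where ${\cal K}$ is now the Green function on $[0,L]$. As a function of $y$, ${\cal K}(0,t|y,0)$ is independent of the initial data. By time reversal of the noise, it has the law of the solution started from a point mass at 0. The increments of its logarithm therefore converge in law to a Brownian motion with drift $-\theta$ \cite{parekh}. Adding $\log Z(y,0)$ gives a process with the law of $-Y$. Hence
\begin{equation}\label{C}
C_{\theta,L}(x)=1-\E\,\frac{I(x)}{I(L)} .
\end{equation}

Integration by parts in Eq.~(\ref{weight}) gives a similar expression for the pattern of Section 2:
\[
\frac{m_L(x)}\theta=\frac{\E\big[V^\theta\int_0^x\rho(y)\,dy\big]}{\E V^\theta}\longrightarrow1-C_{0,L}(x)\qquad(\theta\to0).
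\]
The slopes at $x=0$ converge as well. A weak time-averaged pattern thus coincides, point by point, with a time correlation. We define the viscosity $\nu_L$ of the finite system by writing the viscous flux $\nu\bar u'(0)$ as $\nu_LU/L$ in the limit $U\to0$. Since $-C_{0,L}'(0)=\E[1/I(L)]$, Eq.~(\ref{cyc}) gives
\begin{equation}\label{nuL}
\frac{\nu_L}\nu=-L\,C_{0,L}'(0)=\E[\beta_L\coth\beta_L].
\end{equation}
In the original units, $\nu_L\simeq\nu+DL/(24\nu^2)$ for $L\ll\ell_0$, and $\nu_L\simeq\frac12\sqrt{DL/(\pi\nu)}$ for $L\gg\ell_0$. No Markov approximation or truncation of a memory kernel is involved.

The same correlation determines the overall width of a shock of any amplitude. For a noiseless shock, $\int_0^\infty(U-\bar u)\,dx=2\nu\log2$. We use this relation to define a viscosity $\nu_{\rm width}$ from the area. The expected occupation density of $\theta x+\beta_x$ at level $z$ is $\theta^{-1}\min(1,e^{4\theta z})$. Equation (\ref{m}) therefore gives
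\[
\int_0^\infty(\theta-m)\,dx=\log2+\sum_{j\ge0}\frac{(-1)^j}{2\theta+j}=\psi(2\theta)-\psi(\theta),
\]
where $\psi$ is the digamma function.

For the linear Langevin equation with viscosity $\nu'$, the correlation $C_{\theta,\infty}(x)$ is $e^{-\theta x/\nu'}$. We accordingly define a viscosity $\nu_{\rm corr}$ as $\theta$ times its integral. By Eq.~(\ref{C}) and Dufresne's identity,
\[
\int_0^\infty C_{\theta,\infty}(x)\,dx=-\frac12\frac d{d\theta}\E\log I(\infty)=\psi'(2\theta).
\]
This integral was evaluated in \cite{bld2,gt} as the mean endpoint of a polymer bound to a wall. We thus have
\[
\nu_{\rm width}(\theta)=\nu\,\frac{\psi(2\theta)-\psi(\theta)}{\log2},\qquad
\nu_{\rm corr}(\theta)=2\nu\theta\,\psi'(2\theta),
\]
and consequently
\begin{equation}\label{octave}
\nu_{\rm width}(\theta)=\frac1{\log2}\int_{\theta/2}^{\theta}\nu_{\rm corr}(s)\,\frac{ds}s .
\end{equation}
The viscosity found from the width is exactly the logarithmic average of that found from the correlation, over flow speeds between $U/2$ and $U$.

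The representation $s^2\psi'(s)=\int_0^\infty te^{-t}(1-e^{-t/s})^{-1}dt$ shows that $s^2\psi'(s)$ increases and $s\psi'(s)$ decreases. Both viscosities therefore increase as the shock becomes weaker and wider, and
\[
1\le\nu_{\rm width}/\nu_{\rm corr}\le1/\log2
\]
at every amplitude. The two bounds are the limits for $\theta\to\infty$ and $\theta\to0$.

\section{Summary and discussion}
For the noisy Burgers equation, we have obtained the time-averaged shock in the closed form (\ref{mL}). Its tail and the time-integrated correlation on the whole line decay at the same rate, so both define the viscosity (\ref{main}). The reason is that a boundary is felt far upstream only through polymer paths that travel against the flow, and the same paths carry the time correlation. Equation (\ref{octave}) gives the corresponding relation for the overall width, and Eq.~(\ref{nuL}) gives the viscosity of a finite system.

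These formulas explain why the KPZ law was not seen in the shocks of \cite{sak}. For $\nu=10$ and $D=6.5$, the square-root law starts at $1/\kappa_c\simeq1230$, whereas the system size was 400. At the amplitudes $U=3$, $1$, $0.5$ and $0.3$, Eq.~(\ref{main}) gives $\nu_\kappa=10.05$, $10.17$, $10.34$ and $10.57$. The values reported there were $10$, $10$, $11$ and $11.5$. The trend is the same. Exact agreement is not expected, because those values came from tanh fits to the whole profile, with a different constraint, in a finite system.

Two questions remain open here. First, Eq.~(\ref{Gbound}) probes the time correlation at zero frequency and imaginary wavenumber. We have not evaluated the $1/e$ decay time at a real wavenumber, which need not have the same numerical constant. Second, we have proved nothing about the deterministic KS equation. If Yakhot's conjecture extends to this boundary problem, a weak pinned KS shock should approach $U\,{\rm erf}(U\sqrt{x/\chi})$, with $\nu_\kappa\simeq\chi/U$. Here $\chi=D/\nu$ is the long-wave limit of the equal-time spectrum, so this prediction has no fitted dynamical parameter.

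\end{document}
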